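\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{{\bf Theorem}}[section]
\newtheorem{lem}[thm]{{\bf Lemma}}
\newtheorem{prop}[thm]{{\bf Proposition}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\W{{\mathbb W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Holonomy, orderings and minimal volume]
{Holonomy, orderings and the smallest two-cusped hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kin and Rolfsen showed that bi-orderability of the fundamental group
separates the two smallest orientable hyperbolic $3$-manifolds with two
cusps: the Whitehead link group is bi-orderable, and the
$(-2,3,8)$-pretzel link group is not. We give a short proof of both
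statements. For the first, we deform the holonomy to a diagonal
representation and compare Taylor series. For the second, we read two
relations off the pretzel diagram and obtain a cycle of three strict
inequalities. We need no fibration and no ordering of a free group.
\end{abstract}

\maketitle

\section{Introduction}

A {\em bi-ordering} of a group $G$ is a strict total ordering $<$ for
which $f<g$ implies both $kf<kg$ and $fk<gk$, whatever $k\in G$ may be.
A group that has one is {\em bi-orderable}. An inequality in such a group
may be conjugated by any element, and the reverse of a bi-ordering is
again a bi-ordering.

Our subject is the theorem of Kin and Rolfsen \cite[Theorem~5.2]{KR} that
the Whitehead link group is bi-orderable and the $(-2,3,8)$-pretzel link
group is not.

For the Whitehead link, they build a fibre surface by Murasugi sums,
compute the monodromy, and apply the eigenvalue criterion of Perron and
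Rolfsen \cite{PR}. The monodromy computation can be traded for the
Alexander polynomial; see also \cite{CGW,Johnson} for criteria that apply
to one-relator groups and two-bridge links. In all these approaches the
real work is done by the criterion, which passes through residual
nilpotence and invariant orderings of all the lower central quotients of
a normal subgroup. We instead write down an ordering directly, using two
$2\times2$ matrices that depend on a parameter. The one geometric input,
which the earlier approaches do not use, is that the link complement is
hyperbolic. This belongs to the setting of the theorem and is true of
both manifolds.

For the pretzel link, Kin and Rolfsen isotope it to a closed $5$-braid
with its axis, and study the action of the braid on a free group.
Teragaito \cite{Teragaito} found a generalized torsion element, after
computing a presentation by following an unknotting tunnel through a
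sequence of isotopies. Hall \cite[Example~2.21]{Hall} gave a third proof,
through branchings of ideal triangulations. Our inequalities are of the
same kind as those in \cite[Section~6]{KR}, but they are applied to the
Wirtinger relations of the usual diagram, and the link is never moved.

Section~\ref{sec_order} explains how a family of representations orders
a group. Section~\ref{sec_two} proves the theorem.
Section~\ref{sec_one}, on which nothing else depends, treats its
companion for one cusp.

\section{Orderable groups and families of representations}
\label{sec_order}

The ordering of matrices in the next proof is the one Bergman
\cite{Bergman} used to order free products; see also \cite{Rolfsen}.
Deformations of representations are a familiar source of
{\em left}-orderings of $3$-manifold groups, as in \cite{CD}, but we know
of no earlier application of Bergman's ordering to a deformation of the
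holonomy.

\begin{prop}\label{prop_family}
Let $U\subset\C$ be a connected open set containing $0$, and let
$\rho_s:G\to\GL_2(\C)$ be homomorphisms depending holomorphically on
$s\in U$. Suppose that some $\rho_{s_0}$ is injective, and that every
$\rho_0(g)$ is diagonal with positive real diagonal entries.
Then $G$ is bi-orderable.
\end{prop}

\begin{proof}
List the real and imaginary parts of the entries of a matrix in a fixed
order, and call the matrix {\em positive} if the first nonzero one of
these eight numbers is positive. For $f\ne g$, the function
$\rho_s(g)-\rho_s(f)$ does not vanish at $s_0$. As $U$ is connected,
\[
\rho_s(g)-\rho_s(f)=Cs^n+O(s^{n+1})\qquad(s\to0)
\]
for some $n\ge0$ and $C\ne0$. Declare $f<g$ when $C$ is positive.
Exactly one of $\pm C$ is positive, and series with positive leading
coefficient are closed under addition, so $<$ is a strict total ordering.
Multiplying $f$ and $g$ by $k$ replaces $C$ by $\rho_0(k)C$ or
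$C\rho_0(k)$. This multiplies each of the eight numbers by a positive
real, so the ordering is invariant on both sides.
\end{proof}

We will calculate with the Cayley--Hamilton identity
$P^2=(\tr P)P-I$ in $\SL_2(\C)$. Applied to a product $PQ$, it gives
\begin{equation}\label{eq_CH}
PQP=\tr(PQ)\,P-Q^{-1}.
\end{equation}
For $A,B\in\SL_2(\C)$ with $x=\tr A$, $y=\tr B$ and $z=\tr AB$, it also
gives the classical formulas $\tr AB^{-1}=xy-z$ and
\[
\tr[A,B]=x^2+y^2+z^2-xyz-2,\qquad\text{where }[A,B]=ABA^{-1}B^{-1}.
\]

\section{Two cusps}\label{sec_two}

Write $\W$ for the complement of the Whitehead link and $\W'$ for that
of the $(-2,3,8)$-pretzel link. Both are hyperbolic; $\W$ is obtained by
gluing the faces of one regular ideal octahedron
\cite[Chapter~3]{Thurston}. By Agol \cite{Agol}, they are exactly the
orientable hyperbolic $3$-manifolds of least volume with two cusps.

\begin{thm}[Kin--Rolfsen \cite{KR}]\label{thm_main}
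\leavevmode
\begin{enumerate}
\item $\pi_1(\W)$ is bi-orderable.
\item $\pi_1(\W')$ is not bi-orderable.
\end{enumerate}
\end{thm}

From hyperbolic geometry we use only the following standard facts. The
group of a hyperbolic link is nonabelian, and its holonomy is an
injective homomorphism to $\PSL_2(\C)$ that sends meridians to parabolic
elements.

\subsection{The Whitehead link}\label{sub_W}

The usual two-bridge presentation, with $a$ and $b$ meridians, is
\[
\pi_1(\W)=\langle a,b\mid aw=wa\rangle,\qquad w=bab^{-1}a^{-1}b^{-1}ab;
\]
see for example \cite[Section~4]{Landes}. The trace condition
\eqref{eq_trace} below is the known equation of the character variety
\cite{Landes,Tran}, and we include its derivation. We choose matrices for
which it becomes linear in one of the entries.

\begin{lem}\label{lem_rep}
Let $s,u,v\in\C$ be such that
\[
A=\begin{pmatrix}u&s\\0&1\end{pmatrix},\qquad
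B=\begin{pmatrix}1&sv\\s&1\end{pmatrix}
\]
are invertible. Then $a\mapsto A$, $b\mapsto B$ defines a representation
of $\pi_1(\W)$ if and only if $s=0$ or
\begin{equation}\label{eq_linear}
\bigl((u^2+1)s^2+(u+1)(u-1)^2\bigr)\,v=s^4+(u+1)s^2+2u.
\end{equation}
\end{lem}

\begin{proof}
If $s=0$, then $B=I$ and the relation holds. Otherwise $AB\ne BA$, and we
claim that $A$ commutes with $W=w(A,B)$ exactly when
\begin{equation}\label{eq_trace}
\tr A\cdot\tr B=\tr AB\cdot\tr[A,B].
\end{equation}
Neither condition is affected by rescaling $A$ or $B$, so in proving the
claim we may take $A,B\in\SL_2(\C)$. Using \eqref{eq_CH} twice, and then
$A^3=(x^2-1)A-xI$, we get
\begin{align*}
W&=BA\,(zB^{-1}-A)\,AB=B\bigl(z(xy-z)A-zB-A^3\bigr)B\\
 &=(xyz-z^2-x^2+1)\,BAB-zB^3+xB^2.
\end{align*}
Modulo the linear span of $I$ and $A$, we have $BAB\equiv zB$,
$B^3\equiv(y^2-1)B$ and $B^2\equiv yB$. Hence
$W\equiv(xy-z\tr[A,B])\,B$, which proves the claim.

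For the matrices in the statement, \eqref{eq_trace} reads
\[
2(u+1)=(u+1+s^2)\,\frac{2u+s^4-(u^2+1)s^2v}{u(1-s^2v)}.
\]
Clearing the denominator, cancelling and dividing by $s^2$ gives
\eqref{eq_linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(1)]
The holonomy sends $a$ and $b$ to parabolics that do not commute, and so
have different fixed points. After a conjugation they are represented by
\begin{equation}\label{eq_hol}
A=\begin{pmatrix}1&s_0\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\s_0&1\end{pmatrix},\qquad s_0\ne0.
\end{equation}
We have $WAW^{-1}=\pm A$, and taking traces shows that the sign is plus.
Thus \eqref{eq_hol} is an injective representation in $\GL_2(\C)$.
Lemma~\ref{lem_rep}, with $u=1$ and $v=0$, gives $s_0^4+2s_0^2+2=0$.

Now let $s$ vary, put
\[
u=s^4+2s^2+3,
\]
and solve \eqref{eq_linear} for $v$ as a rational function of $s$.
\begin{itemize}
\item At $s=s_0$ we have $u=1$ and $2s_0^2v=0$, so $A$ and $B$ are the
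matrices \eqref{eq_hol}.
\item At $s=0$ we have $u=3$ and $16v=6$, so $A=\mathrm{diag}(3,1)$ and
$B=I$.
\end{itemize}
Let $U$ be the complement in $\C$ of the finitely many poles of $v$ and
zeros of $\det AB$. It is connected and contains $0$ and $s_0$.
Lemma~\ref{lem_rep} gives a representation $\rho_s$ for each $s\in U$,
and Proposition~\ref{prop_family} applies.
\end{proof}

\subsection{The pretzel link}

The standard diagram has three vertical two-strand columns, with $-2$,
$3$ and $8$ half twists. At the top and at the bottom, the right end of
each column is joined to the left end of the next, cyclically.

At each height in a column, record the pair $(g,h)$ of Wirtinger
meridians of the left and right strands, both directed downward. These
labels generate $\pi_1(\W')$, and ends that are joined have inverse
labels. Going down through a half twist changes the pair by
\[
(g,h)\mapsto(ghg^{-1},g)\quad\text{(positive)},\qquad
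(g,h)\mapsto(h,h^{-1}gh)\quad\text{(negative)}.
\]
(The opposite sign convention gives the mirror image, which has the same
group.) The product $gh$ is constant along a column, and two positive
half twists conjugate both entries by it.

\begin{lem}\label{lem_pretzel}
The group $\pi_1(\W')$ is generated by elements $x$ and $t$ such that,
with $y=txt^{-1}$,
\[
yxy^{-1}=t^4(x^{-1}yx)t^{-4}.
\]
\end{lem}

\begin{proof}
Just below the top crossing, call the labels of the middle column
$(y,x)$, and call the right label of the first column $p$. Put
$z=yxy^{-1}$. The rules give the first two columns of the following
table, and the joins at the top and bottom give the third.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 &-2&3&8\\ \hline
\text{top}&(x^{-1}px,\,x^{-1})&(x,\,x^{-1}yx)&
 (x^{-1}y^{-1}x,\,x^{-1}p^{-1}x)\\
\text{next level}&(x^{-1},\,p)&(y,\,x)&\\
\text{bottom}&(p,\,p^{-1}x^{-1}p)&(zyz^{-1},\,z)&(z^{-1},\,p^{-1})
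\end{array}
\]
Let $t=z^{-1}p^{-1}$, the constant product of the third column. The
bottom join between the first two columns says $p^{-1}xp=zyz^{-1}$, that
is, $y=txt^{-1}$. The eight half twists say
$z^{-1}=t^4(x^{-1}y^{-1}x)t^{-4}$, which is the inverse of the stated
relation. Every label is a word in $x$, $y$ and $p=(zt)^{-1}$, hence in
$x$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(2)]
The group is nonabelian, so $x\ne y$. Suppose it has a bi-ordering.
Reversing this if necessary, we have $x<y$. Conjugating shows that
$yxy^{-1}<y$, that $x<x^{-1}yx$, and that $t^ixt^{-i}$ increases with
$i$. Therefore
\[
yxy^{-1}\;<\;y\;<\;t^4xt^{-4}\;<\;t^4(x^{-1}yx)t^{-4},
\]
contrary to Lemma~\ref{lem_pretzel}.
\end{proof}

\begin{rem}
The same argument covers the $(-2,m,2n)$-pretzel link for every odd
$m\in\Z$ and every $n\ge1$, and so both families of pretzel links in
\cite[Section~6.2]{KR}. Label the middle column by pairs $(x_{i+1},x_i)$,
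from $i=0$ at the top to $i=m$ at the bottom, where
$x_{i+1}=x_ix_{i-1}x_i^{-1}$. As above, the group is generated by $x_0$,
$x_1$ and $t$, and
\[
tx_1t^{-1}=x_{m-1},\qquad t^nx_0t^{-n}=x_m.
\]
The linking number is $\pm(n+1)$, so this is not the Hopf link, the only
two-component link with abelian group. Hence $x_0\ne x_1$, and in a
bi-ordering we may assume $x_1<x_0$. By conjugation, each $x_i$ with $i$
odd is then smaller than $x_{i\pm1}$. So
$x_1^2<x_1x_0=x_mx_{m-1}<x_{m-1}^2$, which gives $x_1<tx_1t^{-1}$. We
reach the contradiction $x_m<x_{m-1}\le t^nx_1t^{-n}<t^nx_0t^{-n}=x_m$.
\end{rem}

\section{One cusp}\label{sec_one}

With one cusp, the least volume is attained by the figure-eight knot
complement and its sibling, according to Cao and Meyerhoff \cite{CM}.
The following is \cite[Theorem~5.1]{KR}, whose first half is due to
Perron and Rolfsen \cite{PR}. It too can be proved without eigenvalue
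criteria.

\begin{thm}
Of these two manifolds, only the figure-eight knot complement has
bi-orderable fundamental group.
\end{thm}

\begin{proof}
The knot group is generated by meridians $a,b$ with the single relation
$aw=wb$, where now $w=ba^{-1}b^{-1}a$. If $A,B\in\SL_2(\C)$ both have
trace $x$, and $z=\tr AB$, then
$W=B(zI-BA)A=(z-x^2)BA+x(A+B)-I$. With \eqref{eq_CH} this gives
\begin{equation}\label{eq_eight}
AW-WB=\bigl(z^2-z-1-x^2(z-2)\bigr)(A-B).
\end{equation}
As in Section~\ref{sub_W}, the holonomy lifts to a representation with
$x=2$, and its value $z_0$ of $z$ satisfies $z_0^2-5z_0+7=0$. By the
normal form \eqref{eq_hol}, every pair with $(x,z)=(2,z_0)$ is conjugate
to this lift.

On $U=\{s:|s|^2<4/3,\ s\ne\pm i\}$, put $h=1+s^2$, and let $\tau$ be the
holomorphic square root of $h^2+3h+1=s^4+5s^2+5$ with $\tau(0)=\sqrt5$.
(This polynomial has no zero with $|s|^2<4/3$.) Set
\[
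\rho_s(a)=\begin{pmatrix}\tau+1&s\\sh&\tau-1\end{pmatrix},\qquad
\rho_s(b)=\begin{pmatrix}\tau+1&-s\\-sh&\tau-1\end{pmatrix}.
\]
Both determinants equal $4h$. After dividing both matrices by one square
root of $4h$, we have $x^2=h+3+h^{-1}$ and $z=2+h^{-1}$. So
\eqref{eq_eight} vanishes and $\rho_s$ is a representation. When
$h=1/(z_0-2)$ we have $h^2-h+1=0$, hence $|s|=1$ and $x^2=4$. For this
$s\in U$, the image of $\rho_s$ in $\PSL_2(\C)$ is conjugate to the
holonomy, so $\rho_s$ is injective. At $s=0$ both generators go to
$\mathrm{diag}(\sqrt5+1,\sqrt5-1)$, and Proposition~\ref{prop_family}
applies.

The sibling is the punctured torus bundle with monodromy
$-\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ \cite{HMW}.
By Nielsen's theorem $\mathrm{Out}(F_2)=\GL_2(\Z)$, its group contains
free generators $f,g$ of the fibre group and an element $t$ with
\[
tft^{-1}=(fgf)^{-1},\qquad tgt^{-1}=(fg)^{-1}.
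\]
In a bi-ordering we may assume $f>1$. The first relation then gives
$g<fg<fgf<1$, while the second says that $g$ and $fg$ lie on opposite
sides of $1$.
\end{proof}

\end{document}
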